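\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}

\title[Reversible chains with given degrees]{Maximal entropy and minimal mixing time for reversible chains with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a reversible Markov chain can mix when the distribution of its degrees is prescribed. Let $\pi$ be the stationary measure, let $d(x)$ be the number of neighbours of a state $x$, and let $\Psi$ be the $\pi$-average of $(1-2/d)\log(d-1)$. We prove that, whatever the transition probabilities, the entropy produced in $t$ steps is at most $(\sqrt{t\Psi}+\sqrt2)^2+\log(2t+2)$. For bounded degrees and comparable stationary masses, it follows that a chain on $n$ states needs $(1-\varepsilon-o(1))\Psi^{-1}\log n$ steps to come within $\varepsilon$ of equilibrium. The constant $\Psi^{-1}$ is optimal for every finitely supported distribution of degrees at least three.
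\end{abstract}

\subjclass[2020]{Primary 60J10, Secondary 05C81, 60J80, 46B85}
\keywords{reversible Markov chains, mixing time, entropy, universal cover, Markov type}

\maketitle

\section{Introduction}\label{intro}

Let $P$ be an irreducible Markov chain on a set of $n\ge2$ states, reversible with respect to a probability measure $\pi$. The \emph{graph of $P$} joins two distinct states $x,y$ when $P(x,y)>0$, and $d(x)$ denotes the degree of $x$ in this graph. For $0<\varepsilon<1$ the \emph{mixing time} is
\[
\tmix(\varepsilon):=\inf\{t:\ \max_x\|P^t(x,\cdot)-\pi\|_{TV}\le\varepsilon\}.
\]
Boyd, Diaconis and Xiao~\cite{BDX} studied how to choose the transition probabilities on a fixed graph so as to maximize the spectral gap. We consider the extremal problem for the mixing time itself, and allow the graph to vary as well:

\smallskip
\emph{How small can the mixing time of a reversible chain be, given the degrees and the stationary masses of its states?}
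\smallskip

For simple random walk on $d$-regular graphs the answer is known. Put
\[
\psi(d):=\Big(1-\frac2d\Big)\log(d-1)\quad\text{for } d\ge2,\qquad \psi(1):=0.
\]
For fixed $d\ge3$ the walk needs at least $(1-o(1))\log n/\psi(d)$ steps. This bound is attained by random regular graphs, by a theorem of Lubetzky and Sly~\cite{LS}, and by all non-bipartite Ramanujan graphs, by a theorem of Lubetzky and Peres~\cite{LP}. Unequal transition probabilities are covered by Vir\'ag's bounds~\cite{Vir} on the speed of a walk in terms of volume growth. For uniform $\pi$ these lead to the constant $\psi(\Delta)$, where $\Delta$ is the \emph{maximal} degree. For symmetric random walks on groups, where all degrees are equal, the corresponding entropy bound is due to Gou\"ezel, Math\'eus and Maucourant~\cite{GMM}.

When the degrees vary, precise mixing times are known for random models. These include random graphs with given degrees~\cite{BLPS,BLP} and random lifts of a weighted graph~\cite{BL,CK}. In each case the answer is $h^{-1}\log n$, where $h$ is the asymptotic entropy of a walk on a tree. This number is rarely explicit, and even comparing it with the entropy of the non-backtracking walk is not obvious. That comparison was left open in~\cite{BLPS}. Ben-Hamou, Lubetzky and Peres~\cite{BLP} settled it for simple random walk on Galton--Watson trees of minimum degree three.

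Our main result bounds the entropy of every reversible chain at every time. Define
\[
\Psi(P):=\sum_x\pi(x)\big(1-P(x,x)\big)\psi(d(x)).
\]
We write $H(X_t\mid X_0)=\sum_x\pi(x)H(P^t(x,\cdot))$, where $H$ is Shannon entropy. We write $h(P)$ for the asymptotic entropy of the lift of $P$ to the universal cover of its graph (see Section~\ref{sect:trees}).

\begin{theor}\label{A}
Let $P$ be a finite irreducible reversible chain. Then:
\begin{enumerate}
\item For every $t\ge0$,
\[
H(X_t\mid X_0)\le\big(\sqrt{t\Psi(P)}+\sqrt2\big)^2+\log(2t+2).
\]
\item We have $h(P)\le\Psi(P)$. If $P$ has zero diagonal and $\Psi(P)>0$, then equality holds if and only if $P$ is simple random walk on a regular graph.
\end{enumerate}
\end{theor}

No bound on the degrees, on the transition probabilities or on the ratios $\pi(x)/\pi(y)$ is assumed.

To state the consequence for mixing, fix a probability distribution $p=(p_k)$ on a finite subset of $\{3,4,\dots\}$, and a positive function $a$ on its support. We say that a sequence of irreducible reversible chains has \emph{type $(p,a)$} if the number $n$ of states tends to infinity, all degrees lie in the support of $p$, the proportion of states of degree $k$ tends to $p_k$, and $\pi(x)$ is proportional to $a(d(x))$. The choice $a\equiv1$ gives the symmetric chains. The choice $a(k)=k$ includes simple random walks. Put
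\[
\Psi_*:=\frac{\sum_kp_ka(k)\psi(k)}{\sum_kp_ka(k)}.
\]

\begin{theor}\label{B}
Let $p$ and $a$ be as above.
\begin{enumerate}
\item Every sequence of type $(p,a)$ satisfies, for every $\varepsilon\in(0,1)$,
\[
\liminf\frac{\tmix(\varepsilon)}{\log n}\ge\frac{1-\varepsilon}{\Psi_*}.
\]
\item If the spectral gaps $\gamma=1-\lambda_2(P)$ satisfy $\gamma\log n\to\infty$, then the factor $1-\varepsilon$ can be omitted.
\item There is a sequence of type $(p,a)$ such that $\tmix(\varepsilon)/\log n\to1/\Psi_*$ for every $\varepsilon\in(0,1)$.
\end{enumerate}
\end{theor}

Thus the least possible time for the distance from equilibrium to tend to zero is $(1+o(1))\Psi_*^{-1}\log n$. For example, take uniform $\pi$, with half of the states of degree $3$ and half of degree $10$. The maximal degree gives the lower bound $0.568\log n$, whereas the optimal constant is $1.005\ldots$. To our knowledge the optimal constant had not been determined, or conjectured, for any non-constant degree distribution. Theorem~\ref{A} also gives a lower bound when degrees one and two, or unbounded degrees, are present (Proposition~\ref{prop:mix}). We do not claim optimality in those cases.

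The proof applies equally to random trees. Let $Z\ge1$ be an offspring variable. Let $h_X$ be the asymptotic entropy of simple random walk on the augmented Galton--Watson tree. The corresponding entropy of the non-backtracking walk is $h_Y=\E\log Z$. It is proved in~\cite{BLP} that $h_X<h_Y$ when $Z\ge2$. The following statement is quantitative and allows vertices of degree two.

\begin{corol}\label{C}
If $Z\ge1$ and $1<\E Z<\infty$, then
\[
h_X\le\E\Big[\frac{Z-1}{Z+1}\log Z\Big]<h_Y.
\]
\end{corol}

The argument has three steps. First, we bound the entropy by coding reduced paths with the non-backtracking walk, whose use for counting paths in irregular graphs is familiar from the work of Alon, Hoory and Linial~\cite{AHL}. The code length is essentially a squared distance in Hilbert space, by a variant of the classical embedding of a tree (see~\cite{Ha}). Second, we move each point of this embedding by a bounded amount, so that an edge $xy$ acquires squared length at most $\frac12(\psi(d(x))+\psi(d(y)))$. This is the new step, and it does not involve the transition probabilities. Third, we use Ball's theorem~\cite{Ba} that Hilbert space has Markov type $2$ with constant one. We prove the version we need by the forward--backward martingale decomposition of Lyons and Zheng~\cite{LZ}, which was applied to Markov type by Naor, Peres, Schramm and Sheffield~\cite{NPSS}.

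These steps occupy Sections~\ref{sect:trees}--\ref{sect:main}. Theorem~\ref{B} is proved in Sections~\ref{sect:lower} and~\ref{sect:sharp}.

\section{Reversible chains on trees}\label{sect:trees}

\begin{conv}
All trees are locally finite and have at least two vertices. We write $x\sim y$ for adjacency and $|xy|$ for distance. The set of vertices strictly between $x$ and $y$ is denoted $I(x,y)$. If $x\sim y$, then $T_{x|y}$ is the component containing $x$ after the edge $xy$ is deleted from $T$.

Put $L(d):=\log(d-1)$ for $d\ge2$ and $L(1):=0$. A function of the degree is also regarded as a function of the vertex, so that, for instance, $L(x)=L(d(x))$ and $\psi(x)=\psi(d(x))$.
\end{conv}

\begin{defn}[Reversible random trees]
Consider a random triple $(T,P,o)$, where $T$ is a tree with root $o$ and $P$ is a transition kernel on its vertices, with $P(x,y)=0$ unless $x=y$ or $x\sim y$. Let $(X_t)$ be the walk with kernel $P$ started at $o$. We call the triple \emph{reversible} if, for every $t$, the isomorphism classes of
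\[
(T,P;X_0,\dots,X_t)\quad\text{and}\quad(T,P;X_t,\dots,X_0)
\]
have the same law. We then define
\[
H_t:=\E H(P^t(o,\cdot)),\qquad h:=\limsup_{t\to\infty}\frac{H_t}t,\qquad
\Psi:=\E\big[(1-P(o,o))\psi(o)\big].
\]
\end{defn}

Reversibility implies that the law of $(T,P;X_i,X_{i+1})$ does not depend on $i$.

We need two examples. Given a finite irreducible reversible chain, let $T$ be the universal cover of its graph. Lift $P$ to $T$, keeping the holding probabilities, and let $o$ be a lift of a state with law $\pi$. A trajectory in $T$ is determined by its projection up to deck transformations, so this triple is reversible. Here $\Psi=\Psi(P)$, and we define $h(P):=h$. Since projection does not increase entropy, $H_t$ is an upper bound for the quantity $H(X_t\mid X_0)$ of the finite chain.

The second example is the \emph{augmented Galton--Watson tree}. It is formed by joining the roots of two independent Galton--Watson trees by an edge and taking the first root as $o$. With simple random walk it is reversible~\cite{LPP}, and $d(o)$ has the law of $Z+1$.

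\begin{defn}[Code length]
Put $\lambda(x,x):=0$ and, for $x\ne y$,
\[
\lambda(x,y):=\log d(x)+\sum_{z\in I(x,y)}L(z).
\]
\end{defn}

The non-backtracking walk from $x$, killed when it cannot continue, is at $y$ after $|xy|$ steps with probability $e^{-\lambda(x,y)}$. Summing over spheres gives
\begin{equation}\label{eq:kraft}
\sum_{y:\,|xy|\le t}e^{-\lambda(x,y)}\le t+1.
\end{equation}

\begin{lem}\label{lem:code}
We have $H_t\le\E\lambda(X_0,X_t)+\log(t+1)$.
\end{lem}

\begin{proof}
Fix $(T,P,o)$ and let $\mu=P^t(o,\cdot)$. By Jensen's inequality and \eqref{eq:kraft},
\[
H(\mu)-\sum_y\mu(y)\lambda(o,y)=\sum_{y:\,\mu(y)>0}\mu(y)\log\frac{e^{-\lambda(o,y)}}{\mu(y)}\le\log(t+1).
\]
Now take expectations.
\end{proof}

\section{Two maps of a tree to Hilbert space}\label{sect:embed}

Throughout this section $T$ is a fixed tree. No Markov chain is involved.

\begin{conv}
Let $R(d)\ge0$ be defined by $R(d)^2=\frac{d-1}{2d}L(d)$. For $d\ge3$ put
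\[
m(d):=\frac{L(d)}{2d(d-2)},\qquad M(d):=(d-1)^2m(d).
\]
For $d=1,2$ put $m(d)=M(d):=1/4$.
\end{conv}

\begin{lem}\label{lem:numbers}
The following hold:
\begin{enumerate}
\item $R(d)^2+(d-1)m(d)\le M(d)$.
\item $d\,m(d)\le1/2$.
\item $2\big(\sqrt{M(d)}-\sqrt{m(d)}\big)^2=\psi(d)$.
\item On $d\ge2$, the function $M$ is strictly increasing and the function $m$ is strictly decreasing.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1)--(3) are immediate for $d\le2$, so let $d\ge3$. Then $R(d)^2=(d-1)(d-2)m(d)$, which gives (1) with equality. Part (2) is the inequality $\log(d-1)\le d-2$. The left side of (3) is $2(d-2)^2m(d)=\psi(d)$.

For (4), let $d\ge2$ and $s=2L(d)$. Then $d(d-2)=e^s-1$, so
\[
4m(d)=\frac s{e^s-1},\qquad 4M(d)=\frac s{1-e^{-s}},
\]
with both fractions read as $1$ at $s=0$. Their reciprocals are $\int_0^1e^{su}du$ and $\int_0^1e^{-su}du$, and (4) follows.
\end{proof}

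\begin{defn}[Simplices at the vertices]
For a vertex $z$ let $\mathcal H_z$ be the Euclidean space with orthonormal basis $(\delta_y)_{y\sim z}$, and let $\mathcal H$ be the Hilbert direct sum of all the $\mathcal H_z$. For $y\sim z$ put
\[
e_z(y):=\sqrt{\frac{L(z)}2}\,\Big(\delta_y-\frac1{d(z)}\sum_{u\sim z}\delta_u\Big).
\]
These vectors have norm $R(z)$, and any two of them are at squared distance $L(z)$. Define $f_z:T\to\mathcal H_z$ by $f_z(z)=0$ and $f_z(x)=e_z(y)$ for $x\in T_{y|z}$.
\end{defn}

The function $f_z$ changes only on the edges at $z$. We now spread this change over the whole tree.

\begin{defn}[Smoothing]
If $z=x_0,x_1,\dots,x_j=x$ is the path from $z$ to $x$, put
\[
r_z(x):=\prod_{i=1}^j\sqrt{\frac{m(x_i)}{M(x_{i-1})}},\qquad
v_z(x):=(1-r_z(x))f_z(x).
\]
In particular $r_z(z)=1$. For vertices $x,y$ define
\[
F(x,y):=\big(f_z(y)-f_z(x)\big)_{z\in T},\qquad
V(x,y):=\big(v_z(y)-v_z(x)\big)_{z\in T}.
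\]
\end{defn}

Both $F$ and $V$ are antisymmetric and additive along paths, and both commute with isomorphisms of trees. Only the vertices on the path from $x$ to $y$ contribute to $F(x,y)$. Hence, for $x\ne y$,
\begin{equation}\label{eq:F}
\|F(x,y)\|^2=R(x)^2+R(y)^2+\sum_{z\in I(x,y)}L(z).
\end{equation}
The number $\log d-2R(d)^2$ is the entropy of a Bernoulli variable with parameter $1/d$, so it is at most $\log2$. Therefore, for all $x,y$,
\begin{equation}\label{eq:lambdaF}
\tfrac12\big(\lambda(x,y)+\lambda(y,x)\big)\le\|F(x,y)\|^2+\log2.
\end{equation}

The next statement is the key step of the paper.

\begin{prop}\label{prop:embed}
For all vertices $x,y$ the vector $V(x,y)$ lies in $\mathcal H$. Moreover:
\begin{enumerate}
\item We have $\|F(x,y)-V(x,y)\|\le\sqrt2$.
\item If $x\sim y$, then
\[
\|V(x,y)\|^2\le\tfrac12\big(\psi(x)+\psi(y)\big).
\]
This inequality is strict if $\max(d(x),2)\ne\max(d(y),2)$.
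\end{enumerate}
\end{prop}

\begin{proof}
For $x\sim y$ put
\[
S(x,y):=\sum_{z\in T_{x|y}}R(z)^2r_z(x)^2.
\]
We claim that
\begin{equation}\label{eq:S}
S(x,y)\le M(x).
\end{equation}
Let $S_j(x,y)$ be the part of the sum with $|zx|\le j$. Then $S_0(x,y)=R(x)^2\le M(x)$. If the bound holds for $S_j$ on all oriented edges, then Lemma~\ref{lem:numbers}(1) gives
\begin{align*}
S_{j+1}(x,y)&=R(x)^2+\sum_{u\sim x,\ u\ne y}\frac{m(x)}{M(u)}S_j(u,x)\\
&\le R(x)^2+(d(x)-1)m(x)\le M(x).
\end{align*}
Letting $j\to\infty$ proves \eqref{eq:S}.

By \eqref{eq:S} and Lemma~\ref{lem:numbers}(2), every vertex $x$ satisfies
\[
\sum_z\|f_z(x)-v_z(x)\|^2=\sum_{z\ne x}R(z)^2r_z(x)^2
=\sum_{u\sim x}\frac{m(x)}{M(u)}S(u,x)\le\frac12.
\]
This shows that $V(x,y)\in\mathcal H$, and (1) follows from the triangle inequality.

Now let $x\sim y$ and $z\in T_{x|y}$. Then
\[
v_z(y)-v_z(x)=\big(r_z(x)-r_z(y)\big)f_z(y).
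\]
For $z\ne x$ this holds because $f_z(x)=f_z(y)$. For $z=x$ it holds because $v_x(x)=0$ and $r_x(x)=1$. Also $r_z(y)=r_z(x)\sqrt{m(y)/M(x)}$. Consequently
\[
\sum_{z\in T_{x|y}}\|v_z(y)-v_z(x)\|^2
=S(x,y)\Big(1-\sqrt{\tfrac{m(y)}{M(x)}}\Big)^2
\le\big(\sqrt{M(x)}-\sqrt{m(y)}\big)^2.
\]
Add the same estimate with $x$ and $y$ interchanged. By Lemma~\ref{lem:numbers}(3),
\begin{align*}
\|V(x,y)\|^2&\le\big(\sqrt{M(x)}-\sqrt{m(y)}\big)^2+\big(\sqrt{M(y)}-\sqrt{m(x)}\big)^2\\
&=\frac{\psi(x)+\psi(y)}2
+2\big(\sqrt{M(x)}-\sqrt{M(y)}\big)\big(\sqrt{m(x)}-\sqrt{m(y)}\big).
\end{align*}
By Lemma~\ref{lem:numbers}(4) the last product is nonpositive, and it is negative when $\max(d(x),2)\ne\max(d(y),2)$.
\end{proof}

\section{Proof of the entropy bound}\label{sect:main}

\begin{conv}\label{conv:A}
Given a tree $T$ with kernel $P$, put
\[
D(x):=\sum_yP(x,y)V(x,y).
\]
For a trajectory $\omega=(x_0,\dots,x_t)$ with $t\ge1$, let $\omega^*=(x_t,\dots,x_0)$ and
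\[
A(\omega):=V(x_0,x_1)+\sum_{i=1}^{t-1}\big(V(x_i,x_{i+1})-D(x_i)\big).
\]
We write $\E_x$ and $\PP_x$ for expectation and probability when $T$ and $P$ are fixed and the walk starts at $x$.
\end{conv}

The terms involving $D$ are the same in $A(\omega)$ and in $A(\omega^*)$. Thus $A(\omega)-A(\omega^*)=2V(x_0,x_t)$, and so
\begin{equation}\label{eq:LZ}
\|V(x_0,x_t)\|^2\le\tfrac12\|A(\omega)\|^2+\tfrac12\|A(\omega^*)\|^2.
\end{equation}
Each vector $V(X_i,X_{i+1})-D(X_i)$ has mean zero given $X_0,\dots,X_i$. The summands of $A(X_0,\dots,X_t)$ are therefore orthogonal in $L^2$, which gives
\begin{equation}\label{eq:orth}
\E_x\|A(X_0,\dots,X_t)\|^2=\sum_{i=0}^{t-1}\E_x\|V(X_i,X_{i+1})\|^2-\sum_{i=1}^{t-1}\E_x\|D(X_i)\|^2.
\end{equation}

\begin{thm}\label{thm:main}
Let $(T,P,o)$ be reversible, with $\Psi<\infty$. Then for every $t\ge0$,
\[
H_t\le\big(\sqrt{t\Psi}+\sqrt2\big)^2+\log(2t+2).
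\]
Moreover,
\begin{equation}\label{eq:refined}
h\le\E\|V(X_0,X_1)\|^2-\E\|D(o)\|^2\le\Psi.
\end{equation}
\end{thm}

\begin{proof}
We may assume that $t\ge1$. By Proposition~\ref{prop:embed}(2) and reversibility,
\[
\E\|V(X_0,X_1)\|^2\le\E\Big[\mathbf 1_{X_0\ne X_1}\frac{\psi(X_0)+\psi(X_1)}2\Big]=\Psi.
\]
In particular $\E\|D(o)\|^2$ is finite. The two terms on the right of \eqref{eq:LZ} have the same expectation, again by reversibility. Hence \eqref{eq:orth} yields
\begin{equation}\label{eq:type}
\E\|V(X_0,X_t)\|^2\le t\,\E\|V(X_0,X_1)\|^2-(t-1)\E\|D(o)\|^2\le t\Psi.
\end{equation}
Reversibility also gives $\E\lambda(X_0,X_t)=\E\lambda(X_t,X_0)$. By Lemma~\ref{lem:code}, inequality \eqref{eq:lambdaF} and Proposition~\ref{prop:embed}(1),
\begin{align*}
H_t&\le\E\|F(X_0,X_t)\|^2+\log(2t+2)\\
&\le\Big(\sqrt{\E\|V(X_0,X_t)\|^2}+\sqrt2\Big)^2+\log(2t+2).
\end{align*}
Both assertions now follow from \eqref{eq:type}.
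\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Apply Theorem~\ref{thm:main} to the universal cover. This proves (1) and the inequality in (2).

Suppose that $P$ has zero diagonal and $h(P)=\Psi(P)>0$. Every state and every edge has positive stationary mass. By \eqref{eq:refined}, equality holds in Proposition~\ref{prop:embed}(2) on every edge, and $D$ vanishes everywhere. The first fact shows that $\max(d(x),2)$ is constant. Since $\Psi(P)>0$, the graph is $d$-regular for some $d\ge3$. The $\mathcal H_x$-component of $D(x)$ is then
\[
\frac{d-2}{d-1}\sqrt{\frac{L(d)}2}\;\sum_{y\sim x}\Big(P(x,y)-\frac1d\Big)\delta_y.
\]
It vanishes, so $P$ is simple random walk.

Conversely, simple random walk on the $d$-regular tree has speed $1-2/d$, and its position is uniformly distributed given its distance from the root. Its asymptotic entropy is therefore $\psi(d)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
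For the augmented Galton--Watson tree we have $\Psi=\E\psi(Z+1)$, so the first inequality is \eqref{eq:refined}. The second holds because $\PP(Z\ge2)>0$ and $\E\log Z<\infty$.
\end{proof}

\section{Lower bounds for the mixing time}\label{sect:lower}

\begin{prop}\label{prop:mix}
Let $P$ be a finite irreducible reversible chain, and put $\pi_{\max}=\max_x\pi(x)$. If $t=\tmix(\varepsilon)$ is finite, then
\[
(1-\varepsilon)\log\frac1{\pi_{\max}}\le\big(\sqrt{t\Psi(P)}+\sqrt2\big)^2+\log(2t+2)+1.
\]
\end{prop}

\begin{proof}
Fix $x$ and let $\mu=P^t(x,\cdot)$. The measure $\nu=\min(\mu,\pi)$ has total mass $c\ge1-\varepsilon$. Since entropy is concave and nonnegative,
\[
H(\mu)\ge cH(\nu/c)\ge c\log\frac c{\pi_{\max}}\ge(1-\varepsilon)\log\frac1{\pi_{\max}}-1.
\]
Average over $x$ and apply Theorem~\ref{A}(1).
\end{proof}

A sequence of type $(p,a)$ has $\pi_{\max}=O(1/n)$ and $\Psi(P)\le\Psi_*+o(1)$. Thus Proposition~\ref{prop:mix} proves part (1) of Theorem~\ref{B}. For part (2) we need an estimate along individual trajectories.

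\begin{prop}\label{prop:path}
For every $\Delta\ge3$ and $\eta>0$ there are $c,t_0>0$ with the following property. If $(T,P,o)$ is reversible and all degrees are at most $\Delta$, then for $t\ge t_0$,
\[
\PP\Big(\lambda(X_0,X_t)>\sum_{i=0}^t\psi(X_i)+\eta t\Big)\le2e^{-ct}.
\]
\end{prop}

\begin{proof}
Below, $C$ denotes constants depending only on $\Delta$. Give an edge $xy$ the length $\frac12(L(x)+L(y))$, and let $\rho$ be the resulting pseudometric on $T$. By the definition of $\lambda$ and by \eqref{eq:F}, both $\lambda$ and $\|F\|^2$ differ from $\rho$ by at most $C$.

For a trajectory $\omega=(x_0,\dots,x_s)$ put
\[
N(\omega):=\|A(\omega)\|^2-\sum_{i=0}^{s-1}\|V(x_i,x_{i+1})\|^2.
\]
Proposition~\ref{prop:embed}(2) gives $|N(\omega)|\le Cs^2$. By \eqref{eq:orth}, we have $\E_xN(X_0,\dots,X_s)\le0$ for every $x$. Proposition~\ref{prop:embed}(1) implies $\|F\|^2\le\|V\|^2+2\sqrt2\|F\|$, and $\|F(x_0,x_s)\|\le C\sqrt s$ by \eqref{eq:F}. Together with \eqref{eq:LZ}, this shows that
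\begin{equation}\label{eq:block}
\rho(x_0,x_s)\le\sum_{i=0}^{s-1}\frac{\psi(x_i)+\psi(x_{i+1})}2+\frac{N(\omega)+N(\omega^*)}2+C\sqrt s.
\end{equation}

Fix $s$ so large that the last term is at most $\eta s/3$. Let $j=\lfloor t/s\rfloor$ and $\omega_b=(X_{bs},\dots,X_{(b+1)s})$ for $0\le b<j$. Summing \eqref{eq:block} and using the triangle inequality for $\rho$, we get
\[
\lambda(X_0,X_t)\le\sum_{i=0}^t\psi(X_i)+\frac12\sum_{b<j}N(\omega_b)+\frac12\sum_{b<j}N(\omega_b^*)+\frac{\eta t}3+Cs.
\]
The partial sums of $N(\omega_b)$ form a supermartingale with increments bounded by $Cs^2$. By the Azuma--Hoeffding inequality, $\sum_{b<j}N(\omega_b)$ exceeds $\eta t/3$ with probability at most $e^{-ct}$, where $c=c(\Delta,\eta)>0$. Reversing the first $js$ steps shows that $\sum_{b<j}N(\omega_b^*)$ has the same law. It remains to choose $t_0\ge s$ with $Cs\le\eta t_0/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
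Fix $\delta\in(0,1)$ and let $t=\lfloor(1-\delta)\log n/\Psi_*\rfloor$. Let $\Delta$ be the largest degree in the support of $p$, and run the stationary walk on the universal cover. The sum $\sum_{i=0}^t\psi(X_i)$ is a function of the projected walk, with mean $(t+1)(\Psi_*+o(1))$. Expanding in eigenfunctions of the finite chain bounds its variance by $2(t+1)\psi(\Delta)^2/\gamma=o(t^2)$. Chebyshev's inequality and Proposition~\ref{prop:path} show that, with probability tending to one,
\[
\lambda(X_0,X_t)\le(1-\delta/2)\log n.
\]
We can therefore choose a starting state $x$ in each chain, with a lift $\tilde x$, from which the same conclusion holds.

By \eqref{eq:kraft}, at most $(t+1)n^{1-\delta/2}$ vertices $y$ satisfy both $|\tilde xy|\le t$ and $\lambda(\tilde x,y)\le(1-\delta/2)\log n$. Their projection has $\pi$-measure $o(1)$ and $P^t(x,\cdot)$-measure $1-o(1)$. The distance from equilibrium is non-increasing in time, so $\tmix(\varepsilon)>t$ for all large $n$. Since $\delta$ was arbitrary, the proof is complete.
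\end{proof}

\section{Chains attaining the bound}\label{sect:sharp}

In this section we prove part (3) of Theorem~\ref{B}. The chains are obtained by joining large regular graphs along a few edges and then passing to random lifts. In a \emph{random $N$-lift} of a graph, every vertex is replaced by $N$ vertices and every edge by an independent uniform perfect matching between the two fibers. We use the following result.

\begin{thm}[Conchon-Kerjan~\cite{CK}]\label{thm:CK}
Let $Q$ be a finite irreducible reversible chain with zero diagonal whose graph has minimum degree at least three. Let $(X_t)$ be the lift of $(I+Q)/2$ to the universal cover, and let $W(y)$ be the probability that $y$ belongs to its loop-erased ray. There is a constant $\kappa(Q)>0$, independent of the starting vertex, such that:
\begin{enumerate}
\item $-t^{-1}\log W(X_t)\to\kappa(Q)$ in probability as $t\to\infty$.
\item For every $\varepsilon\in(0,1)$, the lift of $(I+Q)/2$ to a random $N$-lift satisfies $\tmix(\varepsilon)/\log N\to1/\kappa(Q)$ in probability as $N\to\infty$.
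\end{enumerate}
\end{thm}

\begin{lem}\label{lem:base}
There is a sequence $(Q_K)$ of type $(p,a)$, with zero diagonals, such that $\liminf_K\kappa(Q_K)\ge\Psi_*/2$.
\end{lem}

\begin{proof}
Let $K$ be large. For each $k$ in the support of $p$ put $n_k=2\lfloor Kp_k\rfloor$. Consider the Cayley graph of $\mathbb Z/n_k\mathbb Z$ with generators $\pm1,\dots,\pm\lfloor k/2\rfloor$, together with $n_k/2$ if $k$ is odd. It is $k$-regular, and its edge $\{0,1\}$ lies on a cycle of length four.

Put $w_k=a(k)/k$, $w_-=\min_kw_k$ and $w_+=2\max_kw_k$. Give the edges of that cycle the conductances $w_-,\,2w_k-w_-,\,w_-,\,2w_k-w_-$, beginning with $\{0,1\}$. Give all other edges conductance $w_k$. Now order the graphs cyclically and delete $\{0,1\}$ from each. Join the vertex $1$ of each graph to the vertex $0$ of the next by an edge of conductance $w_-$.

The resulting graph is connected, and the degrees are unchanged. The conductances at a vertex of degree $k$ add up to $a(k)$. The associated network walks $Q_K$ therefore form a sequence of type $(p,a)$.

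Let $P$ be the lift of $(I+Q_K)/2$ to the universal cover $T$. Let $u(x,y)$ be the probability that the walk from $x$ ever visits $y$. For $x\sim y$, the tree $T_{x|y}$ contains a rooted binary tree, so its effective conductance from $x$ to infinity is at least $w_-$. Hence
\[
u(x,y)\le\theta:=\frac{w_+}{w_++w_-}<1.
\]
The walk is transient and converges to an end $\xi$ of $T$. The function $u$ is multiplicative along geodesics. With $\Delta$ the maximal degree, give each edge the length
\[
\ell(x,y):=\min\{-\log u(x,y),\,-\log u(y,x),\,\log\Delta\},
\]
and extend $\ell$ to a path metric. Since $W(y)\le u(X_0,y)$, we have
\begin{equation}\label{eq:W}
\ell(X_0,X_t)\le\min\{-\log W(X_t),\ t\log\Delta\}.
\end{equation}

Let $\beta_i=\ell(X_i,X_{i+1})$ if the step from $X_i$ to $X_{i+1}$ points toward $\xi$, and let $\beta_i=-\ell(X_i,X_{i+1})$ otherwise. Opposite crossings of an edge cancel, so $\sum_{i<t}\beta_i\le\ell(X_0,X_t)$. For the stationary walk all the $\beta_i$ have the same mean. Thus \eqref{eq:W} and Theorem~\ref{thm:CK}(1) give
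\begin{equation}\label{eq:kappa}
\kappa(Q_K)\ge\E\beta_0=\sum_x\pi(x)\sum_{y\sim x}P(x,y)\,\ell(x,y)\big(2\PP_y(\xi\in\partial T_{y|x})-1\big),
\end{equation}
where $x$ runs over one lift of each state.

Fix $j\ge1$. Call an edge $xy$ \emph{good} if its $j$-neighbourhood in $T$ has constant degree, say $k$, and constant conductances. Until it reaches distance $j$ from this edge, a walk from $x$ or $y$ agrees with lazy simple random walk on the $k$-regular tree. Afterwards it returns to the edge with probability at most $\theta^j$, in either tree. Therefore $u(x,y)$ and $u(y,x)$ both equal $1/(k-1)+O(\theta^j)$, and
\[
\PP_y(\xi\in\partial T_{y|x})=\frac{k-1}k+O(\theta^j),
\]
uniformly in $K$. So a good edge enters \eqref{eq:kappa} with the factor $\psi(k)+O(\theta^j)$ multiplying $\pi(x)P(x,y)$.

For fixed $j$, the number of edges of the finite graph whose lifts are not good is bounded independently of $K$. Their contribution tends to zero. Since $\sum_{y\sim x}P(x,y)=1/2$, we obtain $\liminf_K\kappa(Q_K)\ge\Psi_*/2-O(\theta^j)$. Let $j\to\infty$.
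\end{proof}

The factor $1/2$ comes from the holding probability, and the next lemma allows us to remove it. Write $\operatorname{dist}(P,t):=\max_x\|P^t(x,\cdot)-\pi\|_{TV}$.

\begin{lem}\label{lem:lazy}
Fix $\alpha,\delta\in(0,1)$. Consider a sequence of finite irreducible chains $Q$ and integers $s\to\infty$ such that $\operatorname{dist}((I+Q)/2,s)\to0$. Then
\[
\operatorname{dist}\big(\alpha I+(1-\alpha)Q,\,t\big)\to0\qquad\text{for }\ t=\Big\lceil\frac{(1+\delta)s}{2(1-\alpha)}\Big\rceil.
\]
\end{lem}

\begin{proof}
Let $b$ and $b'$ be the mass functions of the binomial laws with parameters $(s,1/2)$ and $(t,1-\alpha)$. By the local central limit theorem, their histograms, centered and rescaled by $\sqrt s$, converge in $L^1(\mathbb R)$ to Gaussian densities $g$ and $g'$.

Fix $\eta>0$. The Fourier transform of $g$ has no zeros, so by Wiener's theorem its translates span a dense subspace of $L^1(\mathbb R)$. Choose finitely many real numbers $c_i,\tau_i$ with $\|g'-\sum_ic_ig(\cdot-\tau_i)\|_1<\eta$. For large $s$ the integers $j_i=\lfloor(1-\alpha)t-s/2+\tau_i\sqrt s\rfloor$ are nonnegative, and
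\[
\Big\|b'-\sum_ic_i\,b(\cdot-j_i)\Big\|_{\ell^1}<2\eta.
\]
Let $\Pi$ be the matrix all of whose rows equal $\pi$. Then
\begin{align*}
\sum_{j\ge0}b'(j)(Q^j-\Pi)&=(\alpha I+(1-\alpha)Q)^t-\Pi,\\
\sum_{j\ge0}b(j-j_i)(Q^j-\Pi)&=\big(((I+Q)/2)^s-\Pi\big)Q^{j_i}.
\end{align*}
The distance to be estimated is thus at most $2\eta+\operatorname{dist}((I+Q)/2,s)\sum_i|c_i|$. Let $s\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(3)]
Fix a large $K$ and take $\alpha=\delta=1/K$. By Theorem~\ref{thm:CK}(2), there are connected $N$-lifts $Q_{K,N}$ of $Q_K$ for which the hypothesis of Lemma~\ref{lem:lazy} holds as $N\to\infty$, with $s=\lceil(1+\delta)\log N/\kappa(Q_K)\rceil$. Choose $N=N(K)\ge K$ so large that the chain
\[
P_K:=\alpha I+(1-\alpha)Q_{K,N}
\]
is within $1/K$ of equilibrium at the time $t$ given by that lemma.

Lifting and adding holding probabilities preserve the degrees and the relative stationary masses. Thus $(P_K)$ has type $(p,a)$. The number $n$ of states of $P_K$ is at least $N$, so Lemma~\ref{lem:base} gives
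\[
\tmix(1/K)\le(1+o(1))\frac{\log n}{\Psi_*}.
\]
This is the required upper bound for every fixed $\varepsilon$.

Finally, every irreducible aperiodic reversible chain satisfies
\[
\tmix(\varepsilon)\ge(\gamma^{-1}-1)\log\frac1{2\varepsilon}\qquad\text{for }\varepsilon<1/2;
\]
see \cite[Theorem~12.5]{LPW}. Taking $\varepsilon=1/K$ shows that $\gamma^{-1}=o(\log n)$ for the chains $P_K$. Part (2) of Theorem~\ref{B} now supplies the matching lower bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL} N.~Alon, S.~Hoory and N.~Linial, \emph{The Moore bound for irregular graphs}, Graphs Combin. \textbf{18} (2002).

\bibitem{Ba} K.~Ball, \emph{Markov chains, Riesz transforms and Lipschitz maps}, Geom. Funct. Anal. \textbf{2} (1992).

\bibitem{BLP} A.~Ben-Hamou, E.~Lubetzky and Y.~Peres, \emph{Comparing mixing times on sparse random graphs}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{55} (2019); arXiv:1707.04784.

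\bibitem{BLPS} N.~Berestycki, E.~Lubetzky, Y.~Peres and A.~Sly, \emph{Random walks on the random graph}, Ann. Probab. \textbf{46} (2018); arXiv:1504.01999.

\bibitem{BL} C.~Bordenave and H.~Lacoin, \emph{Cutoff at the entropic time for random walks on covered expander graphs}, J. Inst. Math. Jussieu \textbf{21} (2022).

\bibitem{BDX} S.~Boyd, P.~Diaconis and L.~Xiao, \emph{Fastest mixing Markov chain on a graph}, SIAM Rev. \textbf{46} (2004).

\bibitem{CK} G.~Conchon-Kerjan, \emph{Cutoff for random lifts of weighted graphs}, Ann. Probab. \textbf{50} (2022); arXiv:1908.02898.

\bibitem{GMM} S.~Gou\"ezel, F.~Math\'eus and F.~Maucourant, \emph{Sharp lower bounds for the asymptotic entropy of symmetric random walks}, Groups Geom. Dyn. \textbf{9} (2015); arXiv:1209.3378.

\bibitem{Ha} U.~Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979).

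\bibitem{LPW} D.~A.~Levin and Y.~Peres, \emph{Markov chains and mixing times}, second edition, American Mathematical Society, 2017.

\bibitem{LP} E.~Lubetzky and Y.~Peres, \emph{Cutoff on all Ramanujan graphs}, Geom. Funct. Anal. \textbf{26} (2016).

\bibitem{LS} E.~Lubetzky and A.~Sly, \emph{Cutoff phenomena for random walks on random regular graphs}, Duke Math. J. \textbf{153} (2010).

\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres, \emph{Ergodic theory on Galton--Watson trees: speed of random walk and dimension of harmonic measure}, Ergodic Theory Dynam. Systems \textbf{15} (1995).

\bibitem{LZ} T.~J.~Lyons and W.~Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque \textbf{157--158} (1988).

\bibitem{NPSS} A.~Naor, Y.~Peres, O.~Schramm and S.~Sheffield, \emph{Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces}, Duke Math. J. \textbf{134} (2006).

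\bibitem{Vir} B.~Vir\'ag, \emph{Fast graphs for the random walker}, Probab. Theory Related Fields \textbf{124} (2002).

\end{thebibliography}

\end{document}
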